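# Manuilov's group without AGA: a proof by counting ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manuilov proved that the group $\langle a,b,c\mid [a,c],\,b^2,\,(ab)^2\rangle$ has arbitrarily good almost representations that do not extend to asymptotic representations. We give a short proof that uses only linear algebra and finds the size of the obstruction up to a constant factor. We also give elementary proofs of his positive results, except for the assertion about subgroups of finite index, which we show is false.

## 1. Introduction

Let $U_\infty=\bigcup_N U_N$, where $u$ is identified with $u\oplus1$, and give it the operator norm. Paths are norm-continuous, and $[u,v]=uvu^{-1}v^{-1}$.

Fix a finite presentation of a group. An *almost representation* assigns an element of $U_\infty$ to each generator. Its *defect* is $\max\|r-1\|$, where $r$ runs over the values of the relators. An *asymptotic representation* is a path of almost representations, indexed by $[0,\infty)$, whose defect tends to $0$.

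The group has **property AGA** if there is a function $\delta$, with $\delta(\varepsilon)\to0$ as $\varepsilon\to0$, such that every almost representation of defect at most $\varepsilon$ is the starting point of an asymptotic representation whose defect never exceeds $\delta(\varepsilon)$.

The main theorem of [M] is its Theorem 9. (All numbering refers to the arXiv version.)

**Theorem A (Manuilov).** *The group $\Gamma=\langle a,b,c\mid [a,c],\,b^2,\,(ab)^2\rangle$ does not have AGA.*

### Previous work

The only earlier proof I know is Manuilov's. It starts from Voiculescu's matrices [V] and their winding number [K, EL], and has three further steps.

1. The number of eigenvalues of $b$ near $-1$ is constant along a path.
2. By a theorem quoted from [BEEK] and from Manuilov's earlier work, an almost commuting pair with nonzero winding number has only small spectral gaps. So $a$ has many eigenvalues away from the real axis.
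3. Estimating the diagonal entries of $b$ in an eigenbasis of $a$ gives a bound on $\operatorname{tr}b$ that contradicts step 1.

On the positive side, [M, Theorem 6] asserts AGA for free groups, finite groups, free abelian groups and orientable surface groups. It also asserts that AGA passes to free products and to subgroups of finite index. The abelian case is quoted from earlier work, or alternatively from the Super Homotopy Lemma of [BEEK]. Surface groups are reduced to $\mathbb Z^2$ by a transversality and path-lifting argument. Dadarlat [D] later obtained positive results of this kind for connective amenable groups with finite classifying space, using E-theory.

### What is new

**A shorter proof of Theorem A (Section 2).** We remove steps 2 and 3. Apply step 1 to $ab$ as well as to $b$. Then $a=(ab)b^{-1}$ stays close to a perturbation of the identity of *bounded rank*, and this directly forces the winding number to vanish. No theorem on almost commuting matrices is quoted.

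The proof also gives a stronger statement: an explicit almost representation of defect at most $2\pi/n$ cannot be improved below $1/(5n)$ along any path of defect less than $2$.

**The positive results (Section 3).** One $2\times2$ block identity replaces both the Super Homotopy Lemma and the path-lifting argument. It gives $\delta(\varepsilon)=\varepsilon$ for surface groups and, for small $\varepsilon$, $\delta(\varepsilon)=10\varepsilon$ for $\mathbb Z^d$.

**Consequences (Section 4).** We recover Manuilov's K-theoretic corollary and disprove the finite-index assertion. We also answer the closing question of [M] by giving a torsion-free group without AGA.

Sections 3 and 4 are not needed for Theorem A.

### Notation

Put $e(u,v)=\|uv-vu\|$. For unitaries this equals $\|[u,v]-1\|$. For contractions,
$$e(u',v')\le e(u,v)+2\|u-u'\|+2\|v-v'\|.\tag{1}$$
Logarithms and real powers of a unitary $z$ are taken with arguments in $(-\pi,\pi]$. Thus $\|z^s-1\|\le\|z-1\|$ for $0\le s\le1$. The *short path* from $u$ to $u'$ is $s\mapsto(u'u^{-1})^su$. It stays within $\|u-u'\|$ of both ends.

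## 2. Proof of Theorem A

For $u,v\in U_\infty$ with $e(u,v)<2$, the winding number, in the form given by Exel [E], is
$$w(u,v)=\frac1{2\pi i}\operatorname{tr}\log[u,v].$$
It is an integer because $\det[u,v]=1$.

Part (a) of the next lemma is standard. Part (b) is the familiar bound of $w$ in terms of the dimension (see, for example, [LS, §2]), with rank in place of dimension.

**Lemma 1.** *Let $e(u,v)<2$.*

*(a) If the right side of (1) is less than $2$, then $w(u',v')=w(u,v)$. In particular, $w$ is locally constant.*

*(b) $|w(u,v)|\le\frac12\operatorname{rank}(u-1)\,e(u,v)$.*

*Proof.* (a) The four matrices lie in one $U_N$. Along the short paths from $u$ to $u'$ and from $v$ to $v'$ we have $e<2$ by (1). So $w$ is continuous and integer valued along them.

(b) The matrix $uv-vu=(u-1)v-v(u-1)$ has rank at most $2\operatorname{rank}(u-1)$. Hence at most that many eigenvalues $e^{i\theta}$ of $[u,v]$ differ from $1$. Each satisfies $|\theta|\le\frac\pi2|e^{i\theta}-1|\le\frac\pi2e(u,v)$. ∎

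**Proposition 2.** *Let $(a_t,b_t,c_t)$ be a path of almost representations of $\Gamma$ with defects $\varepsilon_t<2$, starting in $U_n$. Then*
$$|w(a_0,c_0)|\le5n\varepsilon_t\qquad\text{whenever }\varepsilon_t<2/5.$$

*Proof.* Neither $a_tb_t$ nor $b_t$ has an eigenvalue $\pm i$, since $\varepsilon_t<2$. Round their eigenvalues to the nearer of $\pm1$. This gives continuous paths of unitary involutions $p_t$ and $q_t$. Rounding moves an eigenvalue $\lambda$ by at most $|\lambda^2-1|$, so
$$\|p_t-a_tb_t\|\le\varepsilon_t,\qquad\|q_t-b_t\|\le\varepsilon_t.$$

The projections $(1-p_t)/2$ and $(1-q_t)/2$ vary continuously, so their ranks are constant, and hence at most $n$. Therefore $x_t=p_tq_t^{-1}$ satisfies
$$\operatorname{rank}(x_t-1)\le2n,\qquad\|x_t-a_t\|\le2\varepsilon_t,\qquad e(x_t,c_t)\le5\varepsilon_t.$$
If $5\varepsilon_t<2$, Lemma 1 gives
$$|w(a_0,c_0)|=|w(a_t,c_t)|=|w(x_t,c_t)|\le5n\varepsilon_t.\qquad∎$$

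*Proof of Theorem A.* Let $n\ge3$ and $\omega=e^{2\pi i/n}$. On an orthonormal basis $(\xi_j)_{j\in\mathbb Z/n}$ of $\mathbb C^n$, define
$$A\xi_j=\omega^j\xi_j,\qquad B\xi_j=\xi_{-j},\qquad C\xi_j=\xi_{j+1}.\tag{2}$$
Then $B^2=(AB)^2=1$ and $[A,C]=\omega1_n$. So $(A,B,C)$ has defect at most $2\pi/n$, and $w(A,C)=1$.

By Proposition 2, every path that starts at $(A,B,C)$ and has defect less than $2$ has defect at least $1/(5n)$ at all times. Such a path is not an asymptotic representation. Since $n$ is arbitrary, $\delta(\varepsilon)<2$ is impossible for every $\varepsilon>0$. ∎

## 3. The positive results

**Theorem B.** *The following finitely presented groups have AGA:*

1. *fundamental groups of orientable surfaces, with $\delta(\varepsilon)=\varepsilon$ for the standard presentation;*
2. *$\mathbb Z^d$, with $\delta(\varepsilon)=10\varepsilon$ for $\varepsilon\le1/(32d)$ and the standard presentation;*
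3. *free groups, free products of groups with AGA, and finite groups.*

Only small $\varepsilon$ matters, because any tuple can be joined to the trivial one and defects never exceed $2$.

The presentation does not matter either, as one checks on Tietze moves. Adding a redundant relator changes defects by a bounded factor. If a generator is added and declared equal to a word, move it to the value of that word along the short path, and keep it equal to that word afterwards. In the other direction, give the new generator that value, extend, and then forget it.

### The doubling identity

Let $S_s$, $0\le s\le1$, be a path in $U_2\otimes1_N$ from the identity to the flip $\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Every $S_s$ commutes with every matrix $v\oplus v$, and conjugation by $S_1$ exchanges the diagonal blocks. Hence, for $u,v,z\in U_N$,
$$[(u\oplus1)S_s,\ v\oplus v]=[u,v]\oplus1,\tag{3}$$
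$$[(u\oplus1)S_1,\ zv\oplus v]=(uvu^{-1}\oplus zv)(zv\oplus v)^{-1}=[u,v]z^{-1}\oplus z.\tag{4}$$

Identity (4) lets us share an error between two blocks. It is modelled on induction from a subgroup of index two. The device in (3), multiplying one unitary by a rotation that commutes with the other, also occurs in [M, Lemma 7].

The eigenvalues of $z^{1/2}$ have nonnegative real part, so
$$\|z^{1/2}-1\|\le\|z-1\|/\sqrt2.\tag{5}$$

### Surface groups

A surface group as in part 1 is either free or has a single relator $y[u,v]$, where $y$ is a possibly empty word in the other generators. Free groups are treated below. In the second case, take an almost representation in $U_N$, and let $r=y[u,v]$ be the value of the relator. Keep the other generators fixed, and follow three paths in $U_{2N}$ in turn:

| first unitary | second unitary | range of $s$ | value of the relator |
|---|---|---|---|
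| $u\oplus1$ | $v\oplus v^s$ | $[0,1]$ | $r\oplus1$ |
| $(u\oplus1)S_s$ | $v\oplus v$ | $[0,1]$ | $r\oplus1$ |
| $(u\oplus1)S_1$ | $r^sv\oplus v$ | $[0,\frac12]$ | $r^{1-s}\oplus r^s$ |

The last two rows follow from (3) and (4). The defect never exceeds its initial value, and by (5) it ends at most $1/\sqrt2$ times that value. Repeating this on each interval $[k,k+1]$ gives the required asymptotic representation. ∎

### Free abelian groups

For a tuple $(u_1,\dots,u_d)$ put $e_{jk}=e(u_j,u_k)$. The defect is $\max e_{jk}$.

**Lemma 3.** *Fix an index $i$. A tuple of defect at most $\varepsilon$ can be joined, through tuples of defect at most $5\varepsilon$, to one satisfying*
$$e'_{ij}\le e_{ij}/\sqrt2,\qquad e'_{jk}\le e_{jk}+2\varepsilon^2\qquad(j,k\ne i).$$

*Proof.* Take $i=1$ and write the tuple as $(u,v)=(u,v_2,\dots,v_d)$.

*Making a second copy of $v$.* The Whitehead rotation
$$(v_2\oplus1)S_s(1\oplus v_2^{-1})S_s^{-1}$$
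joins $v_2\oplus v_2^{-1}$ to $1$. It commutes up to $2\varepsilon$ with each $v_j\oplus v_j$ and with its inverse.

Consider the direct sum of all $2^{d-1}$ tuples $(1,v_2^{\pm1},\dots,v_d^{\pm1})$. Pair the summands that differ only in the sign at $v_2$, and apply the rotation. Do the same for $v_3,\dots,v_d$. This joins the sum to the trivial tuple with defect at most $2\varepsilon$.

Run that path backwards in unused coordinates. It joins $(u,v)$ to $(u,v)\oplus(1,v)\oplus\tau$, where $\tau$ is the sum of the remaining signed tuples. The summand $\tau$ already satisfies the required bounds, and we leave it fixed.

*Doubling.* On the first two summands, move $u\oplus1$ to $(u\oplus1)S_1$. By (3), no commutator changes. Now put $z_j=[u,v_j]$ and follow the paths $z_j^sv_j\oplus v_j$ for $0\le s\le\frac12$. By (1), the defect stays at most $5\varepsilon$. By (4) and (5), at the end $e'_{1j}\le e_{1j}/\sqrt2$.

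*The other commutators.* Put $v_j'=uv_ju^{-1}=z_jv_j$ and $h_j=\frac12(v_j+v'_j)$. By (5),
$$\|h_j-z_j^{1/2}v_j\|=\tfrac12\|(1-z_j^{1/2})^2\|\le\varepsilon^2/4.$$
Writing $\{x,y\}=xy-yx$, we have
$$\{h_j,h_k\}=\tfrac12\{v_j,v_k\}+\tfrac12\{v'_j,v'_k\}-\tfrac14\{v_j-v'_j,\ v_k-v'_k\}.$$
So $e(h_j,h_k)\le e_{jk}+\varepsilon^2/2$, and (1) gives $e'_{jk}\le e_{jk}+\frac32\varepsilon^2$. ∎

Now suppose the defect is at most $\varepsilon\le1/(32d)$. Apply Lemma 3 for $i=1,\dots,d$ in turn, with $2\varepsilon$ as the bound on the defect. This bound remains valid, because the total increase of any $e_{jk}$ is at most $8d\varepsilon^2\le\varepsilon/4$.

Each $e_{jk}$ is reduced by the factor $\sqrt2$ twice. So the final defect is at most $\varepsilon/2+\varepsilon/4=3\varepsilon/4$, and the defect along the way is at most $10\varepsilon$. Repeating with $3\varepsilon/4$ in place of $\varepsilon$, and so on, proves part 2. ∎

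### The remaining cases

For a free group, use the constant path. For a free product, run the paths for the factors simultaneously.

Call a group *matricially stable* if, uniformly in $N$, every almost representation in $U_N$ of small enough defect is as close as we wish, on the generators, to a representation in $U_N$. Such a group has AGA: follow the short paths to the representation and stay there.

Finite groups are matricially stable [HK]. For completeness, here is the standard averaging proof (compare [DOT]). Present $G$ by its multiplication table, and let $f:G\to U_N$ have defect $\varepsilon<1/4$. Define an isometry $V:\mathbb C^N\to\ell^2(G,\mathbb C^N)$ by
$$(V\xi)(x)=|G|^{-1/2}f(x)\xi.$$
The right translations satisfy $\|R_gV-Vf(g)\|\le\varepsilon$. So the average of the projections $R_gVV^*R_g^*$ is within $2\varepsilon$ of $VV^*$. Its spectral projection $Q$ for $(\frac12,\infty)$ commutes with all $R_g$, and $\|Q-VV^*\|\le4\varepsilon<1$. The polar part $W$ of $QV$ is therefore an isometry onto the range of $Q$, with $\|W-V\|\le8\varepsilon$. Thus $g\mapsto W^*R_gW$ is a representation within $17\varepsilon$ of $f$. This completes the proof of Theorem B. ∎

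## 4. Consequences of the rank argument

This section quotes outside results, each stated where it is used.

### K-theory

Take any asymptotic representation of $\Gamma$, and apply Proposition 2 from a time after which its defect is less than $2$. We get $w(a_t,c_t)=0$ for all large $t$. This is the vanishing statement of [M, Corollary 10].

As in [M], we have $B\Gamma=\mathbb T^2\cup_{S^1}B(\mathbb Z_2*\mathbb Z_2)$. Collapse the complement of the open $2$-cell of the torus to a point, and pull back the Hopf bundle from $S^2$. The resulting class $\beta\in K^0(B\Gamma)$ has Chern number $\pm1$ on $\mathbb T^2$.

The bundle associated with a sufficiently good almost representation has Chern number $\pm w(a,c)$ on $\mathbb T^2$ [DG, Theorem 1.1 and §3]. So no nonzero multiple of $\beta$ lies in the subgroup generated by asymptotic representations. This is [M, Corollary 11].

### Subgroups of finite index

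**Corollary 4.** *AGA does not pass to subgroups of index two. Thus item 3 of Theorem 6 in the arXiv version of [M] is false.*

*Proof.* Eilers, Shulman and Sørensen [ESS] proved that the twelve wallpaper groups containing an orientation-reversing isometry are matricially stable. One of these is $\mathrm{pmm}=\mathbb Z^2\rtimes\{\pm1\}^2$, which therefore has AGA. It contains, with index two, the group
$$\mathrm{p2}=\mathbb Z^2\rtimes\{\pm1\}=\langle a,b,c\mid[a,c],\,b^2,\,(ab)^2,\,(cb)^2\rangle.$$
The matrices (2) satisfy $(CB)^2=1$. A path of almost representations of $\mathrm{p2}$ is also one of $\Gamma$, with no larger defect. So the proof of Theorem A shows that $\mathrm{p2}$ does not have AGA. ∎

### A torsion-free example

Let $H$ be the kernel of $SL_3(\mathbb Z)\to SL_3(\mathbb Z/3)$. It is classical that $H$ is finitely presented and torsion-free, and it has property (T) [BHV]. Let $a=1+3E_{12}\in H$.

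**Corollary 5.** *The finitely presented torsion-free group $G=\langle H,c\mid[a,c]\rangle$ does not have AGA.*

*Proof.* The group $G=H*_{\langle a\rangle}\mathbb Z^2$ is an amalgam of torsion-free groups, so it is torsion-free. Present $H$ with generators $h_1=a,h_2,\dots,h_m$, and put
$$\Delta=\sum_j(1-h_j)^*(1-h_j).$$
Property (T) gives $\kappa>0$ such that $\Delta$ has no spectrum in $(0,\kappa]$ in any unitary representation of $H$.

Take an asymptotic representation of $G$, and let $\Delta_t$ be the value of $\Delta$. As noted in [MY, §1], the gap persists: for each $\eta\in(0,\kappa]$, the spectrum of $\Delta_t$ misses $[\eta,\kappa]$ for large $t$. Otherwise a sequence of times tending to infinity would give a representation of $H$ in $\prod B(\ell^2)/\bigoplus B(\ell^2)$ that violates the gap.

Hence, for large $t$, the spectral projection $P_t$ of $\Delta_t$ for $(\kappa,\infty)$ is continuous and has constant finite rank $R$. Moreover $\rho_t=\|\Delta_t(1-P_t)\|^{1/2}$ tends to $0$. For $\xi\in\ker P_t$ we have $\|(a_t-1)\xi\|\le\rho_t\|\xi\|$. So $a_t$ has at most $R$ eigenvalues, counted with multiplicity, at distance more than $\rho_t$ from $1$.

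Replace its other eigenvalues by $1$. This gives a unitary $x_t$ with $\operatorname{rank}(x_t-1)\le R$ and $\|x_t-a_t\|\le\rho_t$. By Lemma 1, for large $t$,
$$|w(a_t,c_t)|=|w(x_t,c_t)|\le\tfrac12R\,\bigl(e(a_t,c_t)+2\rho_t\bigr)\longrightarrow0.$$
So $w(a_t,c_t)$ is eventually zero.

Now let $n\ge5$ be prime. The image of $a$ in $SL_3(\mathbb Z/n)$ has order $n$. The regular representation of this finite group therefore gives a representation of $H$ in which $a$ acts, in a suitable basis, as $A\otimes1_k$ for some $k\ge1$. Let $c$ act as $C\otimes1_k$. This almost representation of $G$ has defect at most $2\pi/n$ and winding number $k\ne0$. By Lemma 1(a), it does not start an asymptotic representation of defect less than $2$. ∎
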